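\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{A short proof that toroidal graphs without $K_5^-$ and $6$-cycles are $4$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi proved that a toroidal graph is $4$-choosable if it has no $6$-cycle and no copy of $K_5^-$, the graph obtained from $K_5$ by deleting an edge.
That proof, like the later one of Chen and Wang, rests on a long analysis of the ways in which short faces can overlap on the torus.
We give a short proof.
We choose an embedding with as many triangular faces as possible, so that the overlaps can be controlled by redrawing one or two edges.
We then use charges under which faces of length at least $7$ take no part in the discharging.
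The only coloring result needed is the classical theorem on degree-choosability.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
A \emph{list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which every vertex receives a color from its own list.
A graph is \emph{$k$-choosable} if it has an $L$-coloring whenever all lists have size at least $k$.
We write $K_5^-$ for $K_5$ with one edge deleted.
Thus a graph has no $K_5^-$ precisely when any five of its vertices span at most eight edges.

Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Th}, and an example of Voigt~\cite{Vo} shows that four colors do not always suffice.
Wang and Lih~\cite{WL} showed that four do suffice in the absence of $6$-cycles.

On the torus, Cai, Wang, and Zhu~\cite{CWZ} showed that graphs without $6$-cycles are $5$-choosable, and conjectured that such graphs are $4$-choosable unless they contain $K_5$.
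Choi~\cite{Ch} refuted the conjecture and proved the following statement, which Zhu had proposed.
Examples in~\cite{Ch} show that neither forbidden subgraph can be dropped.

\begin{theorem}[Choi~\cite{Ch}]\label{main}
Every toroidal graph with no $K_5^-$ and no $6$-cycle is $4$-choosable.
\end{theorem}

The proof in~\cite{Ch} works with an arbitrary embedding, and needs about twenty local statements to describe how short faces can share vertices.
Chen and Wang~\cite{CW} extended the theorem to weak degeneracy, and hence to DP-coloring, and also to the Alon--Tarsi number.
Their argument starts from a list of nineteen local properties, most of them quoted from~\cite{Ch}.

We give a shorter proof of Theorem~\ref{main}; we do not address these extensions.
There are two new ingredients.
First, we take an embedding with the most triangular faces.
Extremal drawings are a familiar device, and here the choice removes most of the case analysis.
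When short faces overlap, some edge can be redrawn inside one of them to create new triangular faces, so that edge must already lie on triangular faces.
Second, we use the charges $5d(v)-14$ and $2d(f)-14$.
With these, no face sends any charge, and only one rule moves charge between vertices.

The reducible configurations and the notion of a bad vertex are due to Choi.
The elementary searches for $6$-cycles below, and much of Lemma~\ref{bad}, also have counterparts in~\cite{Ch,CW}.
We prove all of these facts here and use no result from either paper.

Section~2 describes the short faces of a minimal counterexample, and Section~3 completes the proof by discharging.

\section{Lemmas}

Suppose that Theorem~\ref{main} fails.
Let $G$ be a counterexample of minimum order, and let $L$ be an assignment of lists of size $4$ for which $G$ has no $L$-coloring.
We write $N(v)$ for the set of neighbors of a vertex $v$, and $d(v)$ for their number.
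A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree at least $k$.

\begin{theorem}[Borodin~\cite{Bo}; Erd\H{o}s, Rubin, and Taylor~\cite{ERT}]\label{degree}
Let $H$ be a connected graph in which each vertex has a list of size at least its degree.
If some block of $H$ is neither a complete graph nor an odd cycle, then $H$ can be colored from these lists.
\end{theorem}

\begin{lemma}\label{color}
The graph $G$ is connected, has minimum degree at least $4$, and has a $5^+$-vertex.
Every $4$-cycle of $4$-vertices induces $K_4$.
\end{lemma}
\begin{proof}
Minimality gives connectivity and the degree bound.
If $G$ were $4$-regular, then Theorem~\ref{degree} would force an end-block of $G$ to be $K_5$.
Finally, let $S$ be the vertex set of a $4$-cycle of $4$-vertices.
After we $L$-color $G-S$, each vertex of $S$ has at least as many available colors as neighbors in $S$.
By Theorem~\ref{degree}, the coloring extends to $G$ unless $G[S]$ is complete.
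\end{proof}

Any drawing of $G$ in the sphere or the torus can be made cellular, again in the sphere or the torus, by replacing its faces with one disk for each boundary walk (see~\cite{MT}).
The \emph{degree} $d(f)$ of a face $f$ is the length of its boundary walk, and \emph{$k$-faces} and \emph{$k^+$-faces} are defined as for vertices.
Among all cellular embeddings of $G$ in these two surfaces, \textbf{fix one with the maximum number of $3$-faces}.

A \emph{corner} at $v$ is a pair of edges that are consecutive around $v$.
Its \emph{size} is the degree of the face that contains it.
We say that $v$ \emph{sees} $(a_1,\dots,a_k)$ if $k$ consecutive corners at $v$, read in either direction, have these sizes.

We constantly use the fact that any four consecutive neighbors of a vertex are distinct.
In particular, a path $xyz$ forms at most one corner, and no boundary walk contains $xyx$.
Hence every face of degree at most $5$ is bounded by a cycle.

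\begin{lemma}\label{redraw}
Let $f$ be a $4^+$-face and let $M\subseteq E(G)$.
Suppose that new copies of the edges of $M$ can be drawn inside $f$, without crossings, so as to cut off $k$ triangles, none having an original edge of $M$ as a side.
Then at least $k$ distinct $3$-faces are incident with edges of $M$.
\end{lemma}
\begin{proof}
Draw the copies, erase the originals, and make the drawing cellular.
This creates $k$ new $3$-faces, and destroys only $3$-faces incident with $M$.
The total number cannot have increased.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \i/\n/\t in {1/u/90,2/a/0,3/v/270,4/b/180}
  {\node[dot,label=\t:{$\n$}] (p\i) at (\t:0.95) {};}
\draw (p1)--(p2)--(p3)--(p4)--(p1);
\draw[dashed] (p1)--(p3);
\begin{scope}[xshift=4.3cm]
\foreach \i/\n/\t in {1/w/90,2/a/18,3/v/306,4/u/234,5/b/162}
  {\node[dot,label=\t:{$\n$}] (q\i) at (\t:0.95) {};}
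\draw (q1)--(q2)--(q3)--(q4)--(q5)--(q1);
\draw[dashed] (q3)--(q1)--(q4);
\end{scope}
\begin{scope}[xshift=8.6cm]
\foreach \i/\n/\t in {1/w/90,2/a/30,3/b/330,4/w/270,5/a'/210,6/b'/150}
  {\node[dot,label=\t:{$\n$}] (r\i) at (\t:0.95) {};}
\draw (r1)--(r2)--(r3)--(r4)--(r5)--(r6)--(r1);
\draw[dashed] (r2)--(r4);
\end{scope}
\end{tikzpicture}
\caption{The three uses of Lemma~\ref{redraw}. The new copies are dashed.}
\end{figure}

\begin{lemma}\label{four}
If opposite vertices $u,v$ of a $4$-face are adjacent, then $uv$ lies on two $3$-faces, and $u$ and $v$ are $5^+$-vertices.
Every $4$-face has a $5^+$-vertex.
\end{lemma}
\begin{proof}
Let the face be $uavb$.
A copy of $uv$ cuts it into two triangles, so $uv$ lies on two $3$-faces $uvx$ and $uvy$, where $x\ne y$.
Neither $x$ nor $y$ is in $\{a,b\}$, since $uav$ and $ubv$ are already corners of the $4$-face.
So $u$ and $v$ have degree at least $5$.
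A $4$-face with only $4$-vertices would induce $K_4$ by Lemma~\ref{color}, contrary to what we just proved.
\end{proof}

\begin{lemma}\label{patterns}
Let $v$ be a vertex.
\begin{enumerate}[$(i)$]
\item The vertex $v$ sees neither $(4,4)$ nor $(3,4,3)$.
\item If $v$ sees $(3,3,4)$, then $d(v)\ge5$, and the corner just before these three has size $3$.
\item If $d(v)\ge5$, then some corner at $v$ has size at least $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_1,u_2,\dots$ be the neighbors of $v$ in cyclic order, starting at the corners in question.

$(i)$ Suppose that $vu_1xu_2$ and $vu_2yu_3$ are faces.
Then $x\neq y$, as $x,v,y$ are consecutive around $u_2$.
Since $vu_1xu_2yu_3$ is not a $6$-cycle, $y=u_1$ or $x=u_3$; by symmetry, say $y=u_1$.
Now $vu_1$ joins opposite vertices of the second face and lies on the first, contrary to Lemma~\ref{four}.

If $vu_1u_2$, $vu_2xu_3$, and $vu_3u_4$ are faces, then looking around $u_2$ and $u_3$ gives $x\notin\{u_1,u_4\}$.
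So $vu_1u_2xu_3u_4$ is a $6$-cycle.

$(ii)$ Let the faces be $vu_1u_2$, $vu_2u_3$, and $vu_3xu_4$.
Looking around $u_3$ gives $x\ne u_2$.
Since $vu_1u_2u_3xu_4$ is not a $6$-cycle, $x=u_1$.
Now apply Lemma~\ref{four} to the edge $vu_1$.

$(iii)$ Otherwise all corners at $v$ have size $3$ by $(i)$, and $vu_1u_2u_3u_4u_5$ is a $6$-cycle.
\end{proof}

\begin{lemma}\label{five}
Suppose that a $3$-face $uvw$ shares the edge $uv$ with a $5$-face $f$.
Then $w$ is the vertex of $f$ opposite to $uv$, each of $uw$ and $vw$ lies on two $3$-faces, and $d(w)\ge6$.
\end{lemma}
\begin{proof}
Write $f=uvazb$.
Looking around $v$ and $u$ gives $w\notin\{a,b\}$.
Since $uwvazb$ is not a $6$-cycle, $w=z$.
Copies of $uw$ and $vw$ cut $f$ into three triangles, so by Lemma~\ref{redraw} there are $3$-faces $uwx$ and $vwy$ besides $uvw$.

The vertices $x,u,v,y$ are consecutive around $w$, and so are distinct.
Also $x\ne b$, since $x,w,v,b$ are consecutive around $u$, and likewise $y\neq a$.
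Suppose that $x=a$.
If $y\ne b$, then $wbuavy$ is a $6$-cycle, and if $y=b$, then the vertices of $f$ span at least nine edges.
Hence $x\neq a$, and by symmetry $y\ne b$.
So $a,b,u,v,x,y$ are six distinct neighbors of $w$.
\end{proof}

\begin{lemma}\label{six}
The boundary walk of a $6$-face $f$ has the form $wabwa'b'$ with $d(w)\ge6$.
\end{lemma}
\begin{proof}
The walk is not a cycle, and it can repeat a vertex only at opposite positions, so it has the stated form.
As the surface is orientable, we may direct the cyclic order around $w$ so that $a$ immediately follows $b'$ and $a'$ immediately follows $b$.
The other corners at $w$ then form two intervals, one from $wa$ to $wb$ and one from $wa'$ to $wb'$.

A copy of $wa$ cuts off the triangle $abw$ from $f$, so $wa$ lies on a $3$-face.
This face occupies the first corner of the first interval.
It does not fill the interval, since $wab$ is already a corner of $f$.
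So the first interval has at least two corners.
By symmetry so does the second, and $d(w)\ge6$.
\end{proof}

For each $6$-face, fix a vertex $w$ as in Lemma~\ref{six} and call it the \emph{center} of the face.
Following~\cite{Ch}, a $4$-vertex is \emph{$i$-bad} if it lies on exactly $i$ $3$-faces, where $i\in\{3,4\}$, and \emph{bad} if it is $3$-bad or $4$-bad.

\begin{lemma}\label{bad}
Let $v$ be a bad vertex, and let $g$ be a face that is not a $3$-face at $v$ but shares an edge with one.
Then $d(g)\ge6$.
If $v$ is $4$-bad, then $d(g)\ge7$, and at least two neighbors of $v$ are $5^+$-vertices.
\end{lemma}
\begin{proof}
Label the neighbors of $v$ so that $vu_1u_2$, $vu_2u_3$, and $vu_3u_4$ are faces.
Call an edge a \emph{rim edge} if it is opposite to $v$ in a $3$-face.
Since $G$ has no $K_5^-$, the set $N(v)$ spans at most four edges.

Suppose that a triangle $T$ of $G$ contains a rim edge but not $v$.
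The rim edge lies on a $5$-cycle with vertex set $N(v)\cup\{v\}$.
Since $G$ has no $6$-cycle, the third vertex of $T$ is in $N(v)$.
Thus $G[N(v)]$ is the path $u_1u_2u_3u_4$ plus one edge, $T$ is $u_1u_2u_3$ or $u_2u_3u_4$, and $v$ is $3$-bad.
Moreover, $T$ does not bound a face, for then $u_2$ or $u_3$ would have degree $3$.
Consequently, \emph{no rim edge lies on two $3$-faces}.

Suppose that $g$ contains a rim edge $e$, so that $d(g)\neq3$.
Some end $u$ of $e$ lies on two $3$-faces at $v$.
If $d(g)=4$, then $u$ sees $(3,3,4)$, and Lemma~\ref{patterns}$(ii)$ puts the other rim edge at $u$ on two $3$-faces.
So $d(g)\ne 4$.
Also $d(g)\ne5$ by Lemma~\ref{five}, since $d(v)=4$.
If $v$ is $4$-bad, then $g$ avoids $v$ and no triangle $T$ as above exists, so $d(g)\ne6$ by Lemma~\ref{six}.

The only other possibility is that $v$ is $3$-bad and $g$ contains the corner $u_4vu_1$.
Then $d(g)\neq3$, and $d(g)\ne4$ because $v$ does not see $(3,4,3)$.
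If $d(g)=5$, then Lemma~\ref{five} puts the rim edge $u_1u_2$ on two $3$-faces.
So again $d(g)\ge6$.

Finally, if $v$ is $4$-bad and three of its neighbors are $4$-vertices, then these form a $4$-cycle with $v$.
By Lemma~\ref{color} this cycle induces $K_4$, which gives a fifth edge within $N(v)$.
\end{proof}

Let $u$ be a neighbor of a bad vertex $v$.
The $3$-faces containing $uv$ occupy one or two consecutive corners at $u$, which we call the \emph{run} of $v$ at $u$.
By Lemma~\ref{bad}, the corners just before and just after the run have size at least $6$.
If $v$ is $4$-bad, then the run has two corners, and those before and after it have size at least $7$.
In particular, $u$ is not bad.
Hence a $3$-face has at most one bad vertex, and different runs at $u$ are disjoint.

\section{Discharging}

Give each vertex $v$ the charge $5d(v)-14$, and each face $f$ the charge $2d(f)-14$.
With $F(G)$ denoting the set of faces, Euler's formula shows that the total charge is
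\[
-14\bigl(|V(G)|-|E(G)|+|F(G)|\bigr)\le0 .
\]
We move charge by the following rules.

\begin{enumerate}[(R1)]
\item A $3$-face with no bad vertex takes $\frac83$ from each of its vertices.
A $3$-face with a bad vertex takes $2$ from that vertex and $3$ from each of the other two.
\item A $4$-face takes $\frac83$ from each of its $5^+$-vertices and $\frac{10}9$ from each of its $4$-vertices.
\item For each edge $uv$ that a $5$-face shares with a $3$-face $uvw$, the $5$-face takes $\frac85$ from $w$.
It also takes $\frac45$ from each of its vertices that is not an end of such an edge.
\item A $6$-face takes $1$ from its center at each of its two corners there.
\item A $4$-bad vertex takes $1$ from each adjacent $5^+$-vertex.
\end{enumerate}

The \emph{cost} of a corner at $v$ is the charge that $v$ gives to the face at that corner.
A corner in a run costs $3$.
By Lemmas~\ref{five} and~\ref{six}, every other corner costs at most the amount in this table.
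\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{size of the corner} & 3 & 4 & 5 & 6 & \ge7\\ \hline
d(v)=4   & \frac83 & \frac{10}{9} & \frac45      & 0 & 0\\
d(v)=5   & \frac83 & \frac83      & \frac45      & 0 & 0\\
d(v)\ge6 & \frac83 & \frac83      & \frac{12}{5} & 1 & 0
\end{array}
\]
Moreover, if $d(v)\le5$, then a corner of size at least $5$ costs nothing when it is next to a corner of size $3$.

\begin{claim}
Every face ends with nonnegative charge.
\end{claim}
\begin{proof}
A $7^+$-face starts with nonnegative charge and keeps it.
Faces of degree $3,4,5,6$ need $8,6,4,2$, respectively.
A $3$-face receives $8$, a $5$-face at least $4$, and a $6$-face $2$.
By Lemma~\ref{four}, a $4$-face receives at least $\frac83+3\cdot\frac{10}9=6$.
\end{proof}

\begin{claim}
Every $4$-vertex $v$ ends with nonnegative charge.
\end{claim}
\begin{proof}
The initial charge of $v$ is $6$.
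By Lemma~\ref{bad}, a $3$-bad vertex pays exactly $6$, and a $4$-bad vertex pays $8$ and receives at least $2$.
If $v$ has a bad neighbor, then the two corners beside its run cost nothing, so $v$ pays at most $2\cdot3=6$.

Now assume that neither $v$ nor any of its neighbors is bad.
If $v$ lies on at most one $3$-face, then it pays at most $\frac83+3\cdot\frac{10}9=6$.
If $v$ lies on two, then it has no corner of size $4$, since it sees neither $(3,4,3)$ nor $(3,3,4)$.
Each of its other two corners is next to a corner of size $3$, and so costs nothing.
Thus $v$ pays $\frac{16}3$.
\end{proof}

\begin{claim}
Every $5$-vertex $v$ ends with positive charge.
\end{claim}
\begin{proof}
The initial charge of $v$ is $11$.
Suppose that $v$ has a bad neighbor.
Then two corners at $v$ cost nothing.
At most one neighbor is $4$-bad, since two runs of two corners, together with the corners separating them, need six corners.
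So $v$ pays at most $3\cdot3+1=10$.

Now assume that $v$ has no bad neighbor.
If two of its corners have size at least $5$, then $v$ pays at most $3\cdot\frac83+2\cdot\frac45<11$.
Otherwise, by Lemma~\ref{patterns}$(iii)$, exactly one does.
Let the other four have sizes $p,q,r,s\in\{3,4\}$, in order.
Lemma~\ref{patterns}$(i)$ gives $q=r=3$, and then Lemma~\ref{patterns}$(ii)$ gives $p=3$ or $s=3$.
So the corner of size at least $5$ costs nothing, and $v$ pays at most $4\cdot\frac83<11$.
\end{proof}

\begin{claim}
Every $6^+$-vertex $v$ ends with positive charge.
\end{claim}
\begin{proof}
Since $5d(v)-14\ge\frac83d(v)$, it suffices to show that $v$ pays less than $\frac83$ per corner on average.
Group each run at $v$ with the corner that follows it clockwise.
If the run belongs to a $4$-bad vertex, count the payment to that vertex under (R5) as part of the cost of the group.
The groups are disjoint.

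A group of two corners costs at most $3+1<2\cdot\frac83$.
A group of three costs at most $3+3+1<3\cdot\frac83$, because when (R5) applies, the last corner has size at least $7$ and costs nothing.
Every corner outside the groups costs at most $\frac83$, so we are done if there is a group.
If there is none, then by Lemma~\ref{patterns}$(iii)$ some corner costs at most $\frac{12}5<\frac83$.
\end{proof}

By Lemma~\ref{color}, $G$ has a $5^+$-vertex, so the four claims make the total final charge positive.
But the rules preserve the total, which was at most zero.
This contradiction proves Theorem~\ref{main}. \qed

\end{document}
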